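\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[One-cycles via a pencil of plane curves]{One-cycles on rationally connected varieties\\ via a pencil of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tian and Zong: rational curves generate the Chow group of $1$-cycles of a smooth proper separably rationally connected variety over any algebraically closed field.

The proof uses one explicit surface, the pencil joining a nodal plane curve to a union of lines. This surface and three intersection numbers on it replace the smoothing of combs, the space of stable maps, and the irreducibility of the moduli space of curves.
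\end{abstract}

\maketitle

\section{Introduction}

Koll\'ar \cite{Kol10} and Voisin \cite{Voi13} raised the following problem.

\begin{ques}\label{ques}
Let $X$ be a smooth projective rationally connected complex variety. Do rational curves generate $H_2(X,\ZZ)$?
\end{ques}

Two things are being asked: whether algebraic curves generate this group, and whether an arbitrary curve can be expressed in terms of rational ones. Tian and Zong settled the second point in 2012, at the level of Chow groups and in every characteristic.

\begin{thm}[{\cite[Theorem 1.3]{TZ14}}]\label{thm:main}
Let $k$ be an algebraically closed field. For every smooth proper separably rationally connected $k$-variety $X$, the classes of rational curves generate $CH_1(X)$.
\end{thm}

Recent preprints of Hu and Wu \cite{HW26} and of Tian and Xu \cite{TX26} answer all of Question \ref{ques} affirmatively. They treat homological and algebraic equivalence on projective varieties, and both refer to \cite{TZ14} for Theorem \ref{thm:main}.

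The only earlier proof we know in this generality is that of \cite{TZ14}, which grew out of Zong's note \cite{Zon12} and a suggestion of Koll\'ar. There one attaches rational curves to the given curve and smooths the union, to obtain a map $f\colon C\to X$ from a curve of genus $g\geq 2$ with $H^1(C,f^*T_X)=0$. One then moves it to a projective model of $X$ and shows that its component in the space of stable maps surjects onto $\overline{M}_g$. This uses the theorem of Deligne and Mumford that $\overline{M}_g$ is irreducible, and it yields a degeneration to rational curves. An argument due to Voisin turns the resulting algebraic equivalence into a rational one.

We keep the plan of degenerating the source, and we keep the last step, but we write the degeneration down. Given $f\colon C\to X$, take a nodal plane model of $C$ of large degree and the pencil joining it to a union of lines. After blowing up the base points and the nodes, the first fiber becomes $C+2E$, where $E$ is the sum of the exceptional curves over the nodes. Send the components of $E$ to very free curves in $X$. Because there are many nodes, the map extends to every thickening of this fiber (Proposition \ref{prop:formal}). After a base change it therefore extends rationally to the whole pencil, and the fiber of lines consists of rational curves.

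Section 2 collects standard facts, Section 3 reproves the passage to rational equivalence, and Section 4 contains the new argument. No result of \cite{TZ14} is assumed. Section 5 discusses the precedents for the construction, the closest of which is in the work of Koll\'ar and Tian \cite{KT23}.

\section{Preliminaries}

Throughout, $X$ and $k$ are as in Theorem \ref{thm:main}, with $\dim X>0$. We write $R\subset CH_1(X)$ for the subgroup generated by rational curves. By L\"uroth's theorem, $R$ contains the push-forward of a proper rational curve under any morphism to $X$.

\subsection{Very free curves}

A morphism $g\colon\PP^1\to X$ is \emph{very free} if every summand of $g^*T_X$ has positive degree. Separable rational connectedness of $X$ is equivalent to the existence of such a morphism \cite[IV.3.7]{Kol96}, so it persists over larger algebraically closed fields. It enters our proof only through the following theorem of Koll\'ar, Miyaoka and Mori.

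\begin{thm}[{\cite[IV.3.9]{Kol96}}]\label{thm:kmm}
On a smooth proper separably rationally connected variety over an algebraically closed field, any two closed points lie in the image of a very free morphism.
\end{thm}

\begin{cor}\label{cor:join}
For any $x,y\in X(k)$, possibly equal, there is a morphism $g\colon\PP^1\to X$ with $g(0)=x$ and $g(\infty)=y$ such that every summand of $g^*T_X$ has degree at least $2$.
\end{cor}

\begin{proof}
Take a very free morphism through $x$ and $y$. Precompose it with a degree $2$ self-map of $\PP^1$ sending $0$ and $\infty$ to preimages of $x$ and $y$. In a suitable coordinate on its target, $z^2$ or $z+1/z$ is such a map.
\end{proof}

\subsection{Extending morphisms}

\begin{lem}[{\cite[Exp.~III, \S5]{SGA1}}]\label{lem:lift}
Let $Y$ be a closed subscheme of a $k$-scheme $Y'$, defined by an ideal $I$ with $I^2=0$. A morphism $\phi\colon Y\to X$ extends to $Y'$ if $H^1(Y,\phi^*T_X\otimes I)=0$.
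\end{lem}

Indeed, local extensions exist because $X$ is smooth, and they form a torsor under $\phi^*T_X\otimes I$.

\begin{lem}\label{lem:algebraize}
Let $S$ be a smooth projective surface, $S\to\PP^1$ a surjective morphism, and $S_0$ the fiber over $0$. Suppose given compatible morphisms $\phi_n\colon nS_0\to X$ for all $n\geq1$. Then there are a smooth projective connected curve $B$, a surjection $B\to\PP^1$, a point $b_0\in B$ over $0$, an open neighborhood $U$ of $b_0$, and a morphism $S\times_{\PP^1}U\to X$ which restricts to $\phi_1$ on the fiber over $b_0$.
\end{lem}

\begin{proof}
Let $t$ be the coordinate on $\PP^1$. By \cite[III, 5.4.1]{EGA}, morphisms from a proper $k[[t]]$-scheme to a separated $k[[t]]$-scheme of finite type correspond bijectively to morphisms of their $t$-adic completions. So the $\phi_n$ come from a morphism $S\times_{\PP^1}\Spec k[[t]]\to X$. As $X$ is of finite type, this morphism is defined over a finitely generated $k[t]$-subalgebra $A\subset k[[t]]$ \cite[IV, 8.8.2]{EGA}.

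The map $A\subset k[[t]]\to k$ gives a point $v$ of the variety $\Spec A$, and over $v$ our morphism is $\phi_1$. The function $t$ vanishes at $v$ but is not zero in $A$. Choose an integral curve in $\Spec A$ through $v$ on which $t$ is not identically zero. Let $U$ be its normalization, $b_0\in U$ a point over $v$, and $B$ the smooth completion of $U$, mapping to $\PP^1$ by $t$.
\end{proof}

\subsection{Blowing up surfaces}

We use two classical facts, valid in all characteristics.

\begin{enumerate}
\item[(S1)] A rational map from a smooth surface to a proper variety becomes a morphism after finitely many blow-ups of points. See \cite[Theorem 9.2.7]{Liu02} for projective targets. The proper case follows by applying Chow's lemma to the closure of the image.
\item[(S2)] A surface singularity with completed local ring $k[[x,y,s]]/(xy-s^e)$ is resolved by finitely many blow-ups of points, and the exceptional locus is a chain of rational curves \cite[Corollary 10.3.25]{Liu02}.
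\end{enumerate}

\section{From algebraic to rational equivalence}

The idea of this section is the one credited to Voisin in \cite{TZ14}: a divisible subgroup of a group of finite exponent is zero.

\begin{prop}\label{prop:constant}
Let $Z$ be a proper integral surface, $q\colon Z\to B$ a surjection onto a smooth projective curve, and $u\colon Z\to X$ a morphism. Then $u_*[Z_b]-u_*[Z_{b'}]\in R$ for all $b,b'\in B(k)$.
\end{prop}

The finite exponent comes from a variant of \cite[IV.3.13.3]{Kol96}.

\begin{lem}\label{lem:exponent}
There is an integer $N>0$ with $N\cdot CH_1(X)\subset R$.
\end{lem}

\begin{proof}
We show by Noetherian induction that for each closed subset $W\subset X$ there is an $N_W>0$ with $N_W[\Gamma]\in R$ for all integral curves $\Gamma\subset W$. We may assume that $W$ is integral.

Apply Corollary \ref{cor:join} over an algebraic closure of $k(W)$, to a point of $X(k)$ and the generic point of $W$. The resulting curve is defined over an extension of $k(W)$ of some finite degree $n$. Spreading it out gives a dense open set $V\subset W$, a finite flat morphism $p\colon V'\to V$ of degree $n$, and a morphism $V'\times\PP^1\to X$ which is constant on $V'\times\{0\}$ and equals $p$ on $V'\times\{\infty\}$.

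Suppose that $\Gamma$ meets $V$. Let $\Gamma'$ be the smooth projective model of a component of $p^{-1}(\Gamma\cap V)$. Its degree $m$ over $\Gamma$ satisfies $1\leq m\leq n$. Resolve the induced map $\Gamma'\times\PP^1\dashrightarrow X$ by (S1). The total transforms of $\Gamma'\times\{0\}$ and $\Gamma'\times\{\infty\}$ are linearly equivalent, and the exceptional curves are rational. Pushing forward gives $m[\Gamma]\in R$. So we can take $N_W=n!\,N_{W\setminus V}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
Since $q$ is flat and $u$ is proper, we have a homomorphism $u_*q^*\colon CH_0(B)\to CH_1(X)$. Multiplication by $N$ is surjective on the $k$-points of the Jacobian of $B$, in any characteristic. Hence $[b]-[b']=N\alpha$ for some $\alpha\in CH_0(B)$, and
\[
u_*[Z_b]-u_*[Z_{b'}]=N\,u_*q^*\alpha\in R.\qedhere
\]
\end{proof}

\section{Proof of the main theorem with a pencil of plane curves}

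Let $\Gamma\subset X$ be an integral curve, $C$ its normalization, and $f\colon C\to X$ the induced morphism. We must show that $[\Gamma]\in R$.

\subsection{The pencil}

Embed $C$ by a line bundle of large degree $d$ and project generically to $\PP^2$. This maps $C$ birationally onto a plane curve $\{F=0\}$ of degree $d$ whose only singularities are nodes \cite[IV.3.5 and IV.3.10]{Har77}. Their number $\delta=\binom{d-1}{2}-g(C)$ tends to infinity with $d$. Since $f^*T_X$ is an iterated extension of line bundles, we can fix $d$ so large that
\begin{equation}\label{eq:C}
H^1(C,f^*T_X\otimes L)=0\quad\text{for every line bundle $L$ of degree $2\delta$.}
\end{equation}

Let $G$ be a product of $d$ general linear forms, so that the curve $\{FG=0\}$ is nodal. Let $S$ be the blow-up of $\PP^2$ at the $d^2$ points $\{F=G=0\}$ and at the $\delta$ nodes of $\{F=0\}$. Write $E=E_1+\dots+E_\delta$ for the sum of the exceptional curves over these $\delta$ nodes. The strict transform of $\{F=0\}$ is $C$, and it meets each $E_i$ transversally in two points.

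The function $t=F/G$ defines a morphism $S\to\PP^1$. Its fiber $S_\infty$ is the nodal union of lines $\{G=0\}$, and
\[
S_0=C+2E.
\]
A fiber has degree zero on each of its components, so
\begin{equation}\label{eq:numbers}
C\cdot E_i=2,\qquad E\cdot E_i=-1,\qquad C^2=-2\,C\cdot E=-4\delta.
\end{equation}

By Corollary \ref{cor:join}, there are morphisms $g_i\colon E_i\cong\PP^1\to X$ which agree with $f$ at the two points of $C\cap E_i$ and satisfy
\begin{equation}\label{eq:E}
H^1(E_i,g_i^*T_X\otimes\OO_{\PP^1}(a))=0\quad\text{for all $a\geq-3$.}
\end{equation}
Together with $f$, they define a morphism $h\colon C+E\to X$ on the nodal curve $C+E$.

\subsection{Thickening the fiber over zero}

We regard effective divisors on $S$ as closed subschemes.

\begin{prop}\label{prop:formal}
The morphism $h$ extends to a compatible system of morphisms $nS_0\to X$, $n\geq 1$.
\end{prop}

\begin{proof}
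Start from $C+E$. Add $C$, then $E$, then $E$ again, and repeat forever. Each step passes from a divisor $Y$ to $Y+\Theta$, where $\Theta$ is $C$ or $E$. The ideal of $Y$ in $Y+\Theta$ is the line bundle $\OO_S(-Y)|_\Theta$ on $\Theta$, and its square is zero because $\Theta\leq Y$. By Lemma \ref{lem:lift}, any extension of $h$ to $Y$ extends further to $Y+\Theta$ provided that
\[
H^1\bigl(\Theta,(h|_\Theta)^*T_X\otimes\OO_S(-Y)|_\Theta\bigr)=0.
\]
By \eqref{eq:numbers}, the three steps in round $n\geq0$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\multicolumn{1}{c|}{Y}&\Theta&\text{degree of $\OO_S(-Y)$ on each component of $\Theta$}\\ \hline
nS_0+C+E&C&4\delta-2\delta=2\delta\\
nS_0+2C+E&E&-4+1=-3\\
nS_0+2C+2E&E&-4+2=-2
\end{array}
\]
The required vanishing is \eqref{eq:C} in the first row and \eqref{eq:E} in the other two. The round ends at $nS_0+2C+3E=(n+1)S_0+C+E$, where the next one begins. We thus obtain compatible extensions of $h$ to all the divisors $nS_0+C+E$, and we restrict them to $nS_0$.
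\end{proof}

\subsection{Passing to the fiber over infinity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:algebraize} to the morphisms of Proposition \ref{prop:formal}, obtaining $B\to\PP^1$ and $b_0\in B$. Put $S_B=S\times_{\PP^1}B$, and choose $b_\infty\in B$ over $\infty$.

Near $S_\infty$, the morphism $S\to\PP^1$ is smooth except at the nodes of $S_\infty$, where $1/t=xy$ in local coordinates. This has two consequences. First, the generic fiber is a smooth plane curve, hence geometrically integral, so the flat $B$-scheme $S_B$ is integral. Second, the singular points of $S_B$ over $b_\infty$ have the form $xy=s^e$, where $s$ is a local parameter on $B$.

The lemma gives a rational map $S_B\dashrightarrow X$ which is defined along the fiber over $b_0$ and extends $h$. Blow up points over $b_\infty$, first by (S2) and then by (S1), until the map is also defined along the fiber over $b_\infty$. The components of that fiber are then lines and exceptional curves, so they are all rational.

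Let $Z$ be the closure of the graph of the resulting rational map, with projections $Z\to B$ and $u\colon Z\to X$. Passing to $Z$ does not change the fibers over $b_0$ and $b_\infty$, since the map is already defined along them. Therefore
\[
u_*[Z_{b_0}]=[\Gamma]+2\sum_{i=1}^{\delta}(g_i)_*[E_i]
\qquad\text{and}\qquad
u_*[Z_{b_\infty}]\in R.
\]
By Proposition \ref{prop:constant}, $u_*[Z_{b_0}]$ also lies in $R$. As the $E_i$ are rational, $[\Gamma]\in R$.
\end{proof}

\section{Remarks on the pencil}

\begin{rem}
The group $H^1(C,f^*T_X)$ is never required to vanish. It would appear if we passed directly from $nS_0$ to $(n+1)S_0$. Working with $nS_0+C+E$ instead twists it by a line bundle of degree $2\delta$, so the nodes of the plane model supply the positivity that is usually obtained from the teeth of a comb. This is why the family of source curves can be fixed in advance. The only smoothing result we quote is the genus zero one contained in Theorem \ref{thm:kmm}. The proof in \cite{TZ14} also needs very free curves through prescribed points, in order to attach its teeth.
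\end{rem}

\begin{rem}
Several ingredients of Section 4 have precedents. Rational curves joining two points of a given curve are used by Graber, Harris and Starr \cite[\S2.2]{GHS03}. In their study of maps to curves, Koll\'ar and Tian \cite[\S2]{KT23} project a curve to a nodal curve on a ruled surface, move it in a linear system, and lift the deformation after joining the two preimages of each node by a line. Gaining positivity on one component of a fiber at the expense of the others is the idea behind \cite[II.7.10.1]{Kol96}. Thickening a divisor one component at a time is familiar from Artin's work on surface singularities \cite{Art66}. What we add is Proposition \ref{prop:formal}, together with the observation that it makes moduli of curves unnecessary for Theorem \ref{thm:main}.
\end{rem}

\end{document}
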